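\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\divisor}{\mathrm{div}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Ks}{K^{\mathrm{s}}}
\newcommand{\fD}{\mathfrak{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Prym varieties in genus $3$ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an unramified double cover of a curve of genus $3$, Bruin determined the
Prym variety over the field of definition of the cover. In the main case the
curve is a plane quartic $Q_1Q_3=Q_2^2$ and the Prym variety is the Jacobian of
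$y^2=-\det(Q_1+2xQ_2+x^2Q_3)$. We give a short proof of all four cases of his
theorem. Each case reduces to one relation between divisors, which for quartics
comes from completing a square. The proof includes the polarisations and works
in every characteristic other than $2$.
\end{abstract}
\maketitle

\section{Introduction}

This article gives a short proof of Bruin's description
\cite[Theorem~5.1]{bruin} of the Prym variety of an unramified double cover
$\pi:D\to C$, where $C$ has genus $3$ and the base field $K$ need not be
algebraically closed. He used the description to find rational points on plane
quartics. It has since been applied to bielliptic curves \cite{RR} and to the
rationality of conic bundles \cite{FJSVV}.

If $C$ is not hyperelliptic, the theorem provides quadratic forms
$Q_1,Q_2,Q_3\in K[u,v,w]$ and models
$$C: Q_1Q_3=Q_2^2,\qquad D: Q_1=r^2,\ Q_2=rs,\ Q_3=s^2,$$
and it identifies $\Prym(D/C)$ over $K$ with the Jacobian of
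$$F:y^2=-\det(Q_1+2xQ_2+x^2Q_3).$$
Three further cases account for hyperelliptic $C$. The full statement is
Theorem~\ref{thm:main}. Bruin states it in characteristic $0$. Ritzenthaler and
Romagny \cite[\S3]{RR} record the quartic case with its polarisation and observe
that his arguments extend to odd characteristic.

Bruin's proof refines the one outlined over $\CC$ in
\cite[Exercises~VI.F]{ACGH}, which is also the route recalled recently in
\cite[\S3.4]{KS}. He shows that $D$ is not trigonal, applies Petri's theorem,
describes $W^1_4(D)$ as a double cover of a plane quintic, and finds $F$ among
its components. The quadratic twist comes from the field of definition of the
rulings on a quadric. Two other general results can be used to recognise the
Prym variety here. One is Mumford's description of its theta divisor
\cite{mumford}. The other is Recillas' trigonal construction (\cite{recillas},
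\cite[\S2.4]{donagi}, \cite[\S12.7]{BL}), whose behaviour under twisting is
discussed in \cite[\S2.2]{BS}.

We use none of these results. Let $\iota$ be the involution of $D$ over $C$.
By Hilbert's Theorem~90, a homomorphism $\alpha$ from a principally polarised
Abelian surface to $\Jac(D)$ is an isomorphism onto $\Prym(D/C)$ as soon as
$$\alpha\alpha^\dagger=1-\iota,$$
where $\alpha^\dagger$ is the dual map. This identity can be tested at a general
point of $D$, so there is no need to classify special divisors or to examine
degenerate ones. For hyperelliptic $C$ it takes one line. For a quartic, we
complete the square,
$$Q_1+2xQ_2+x^2Q_3=(w+\cdots)^2-(au^2+2buv+cv^2).$$
Then $F$ is the curve $y^2=b^2-ac$ over which the binary form factors, which
explains the sign in its equation. A factor defines a correspondence between $F$
and $D$, and the identity follows because no three points of $D$ are collinear.

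The ingredients have precedents. The criterion is a variant of Masiewicki's
universal property of Prym varieties \cite{masiewicki}. The hyperelliptic
decomposition over an algebraically closed field is Mumford's
\cite[p.~346]{mumford}, and the equation $Q_1Q_3=Q_2^2$ is classical
\cite[Ch.~6]{dolgachev}. As in \cite{ACGH} and \cite{bruin}, our divisors are
cut out by planes on singular quadrics. Apart from a fixed point, they form the
correspondence of the trigonal construction for the projection of $C$ from one
of its points. A limiting case of our divisor relation appears in
\cite[Lemma~6.1]{bruin}, where it serves to map $D$ into the Prym variety after
that variety has been identified. Our contribution is to show that this
relation, verified directly, proves the theorem.

\section{Preliminaries}

Throughout, $K$ is a field of characteristic different from $2$, with separable
and algebraic closures $\Ks\subset\Kbar$. Curves are smooth, projective and
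geometrically irreducible, and points are taken over $\Kbar$ unless we say
otherwise. We read polynomials in $x$ as binary forms, so a separable polynomial
of degree $2n$ may have a simple root at $\infty$. A quadratic form $Q$ is
identified with the symmetric matrix for which $Q(p)=p^tQp$.

For a homomorphism $\alpha:A\to B$ of principally polarised Abelian varieties,
we write $\alpha^\dagger:B\to A$ for its dual. The equation
$\alpha^\dagger\alpha=n$ says that the polarisation of $B$ pulls back to $n$
times that of $A$. We use two general facts.
\begin{itemize}
\item[(A)] A divisor $Z$ on a product of curves $X\times Y$ induces, by taking
fibres, homomorphisms $Z_*:\Jac(X)\to\Jac(Y)$ and $Z^*:\Jac(Y)\to\Jac(X)$, and
these are dual to each other (\cite[\S6]{milne}, \cite[\S11.5]{BL}). In
particular, push-forward and pull-back along a cover of curves are dual.
\item[(B)] If $A,B$ are Abelian varieties over $K$ and $K'$ is the function
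field of a curve over $K$, then every homomorphism $A_{K'}\to B_{K'}$ is defined
over $K$ (Chow; see \cite[Theorem~3.19]{conrad}).
\end{itemize}

\subsection{Recognising the Prym variety}

We fix an unramified double cover $\pi:D\to C$ over $K$, with involution
$\iota$, where $C$ has genus $3$ and hence $D$ has genus $5$. The Abelian
surface $\Prym(D/C)$ is the identity component of the kernel of
$\pi_*:\Jac(D)\to\Jac(C)$. We have $\pi_*(1-\iota)=0$ and $\pi^*\pi_*=1+\iota$.
Therefore $1-\iota$ acts on $\Prym(D/C)$ as multiplication by $2$, and its image
is $\Prym(D/C)$. The principal polarisation of $\Prym(D/C)$ is half of the
polarisation induced from $\Jac(D)$.

\begin{lemma}\label{lem:criterion}
Let $A$ be a principally polarised Abelian surface and let
$\alpha:A\to\Jac(D)$ be a homomorphism with $\alpha\alpha^\dagger=1-\iota$.
Then $\alpha$ is an isomorphism of principally polarised Abelian surfaces from
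$A$ to $\Prym(D/C)$.
\end{lemma}

\begin{proof}
We may take $K=\Kbar$. First we show that a class $[\fD]\in\Jac(D)$ fixed by
$\iota$ lies in $\pi^*\Jac(C)$. Write $\fD-\iota\fD=\divisor(h)$. Then
$h\cdot\iota(h)$ is constant, and we scale $h$ to make it $1$. By Hilbert's
Theorem~90, $h=\iota(g)/g$ for some function $g$. The divisor
$\fD+\divisor(g)$ is invariant under $\iota$, so it is a pull-back, as $\iota$
has no fixed points.

The image of $\alpha\alpha^\dagger$ is the surface $\Prym(D/C)$. Hence
$\alpha^\dagger$ is surjective and $\alpha$ is an isogeny onto $\Prym(D/C)$.
It is separable, because multiplication by $2$ on $\Prym(D/C)$ factors through
it. If $\alpha^\dagger(z)$ is a point of $\ker\alpha$, then $z$ is fixed by
$\iota$. So the points of the finite group $\ker\alpha$ are exactly those of the
connected group $\alpha^\dagger\pi^*\Jac(C)$, and $\ker\alpha$ is trivial.
Finally, $\alpha\alpha^\dagger\alpha=(1-\iota)\alpha=2\alpha$ gives
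$\alpha^\dagger\alpha=2$.
\end{proof}

\subsection{The conic $\Gamma^-$}

The following invariant is needed only because it labels the cases of the
theorem. Choose a basis $u,v,w$ of the $\iota$-invariant part
$H^0(C,\omega_C)$ of $H^0(D,\omega_D)$ and a basis $r,s$ of the anti-invariant
part. If $D$ is not hyperelliptic, these embed $D$ in $\PP^4$, in no hyperplane.
Let $\Lambda$ be the linear system of quadrics containing $D$. For $q\in\Lambda$
put $q^-(r,s)=q(0,0,0,r,s)$, and define $\Gamma^-\subset\Lambda$ by
$\det(q^-)=0$.

In each case we will exhibit $D$ as the scheme-theoretic intersection of three
quadrics. These form a basis of $\Lambda$, since the ideal of a complete
intersection is generated by its equations.

\subsection{Covers of hyperelliptic curves}

\begin{prop}\label{prop:hyp}
If $C$ has a map $x:C\to\PP^1$ of degree $2$ over $K$, then $D/C$ and its
polarised Prym variety are as in Case 1, 2 or 3 of Tables~\ref{tab:cases}
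and~\ref{tab:models}.
\end{prop}

\begin{proof}
Partition the eight branch points of $x$ into two non-empty sets of even size,
with equations $f_1,f_2\in\Ks[x]$. Then $\Ks(x,\sqrt{f_1},\sqrt{f_2})$ is an
unramified quadratic extension of $\Ks(C)$. The $28+35$ partitions give distinct
extensions, and $\Jac(C)$ has $63$ points of order $2$. So $\Ks(D)$ arises from
a unique partition, which is therefore stable under $\Gal(\Ks/K)$.

Let $L$ be the field of definition of the two parts. Either $L=K$, or
$L=K(\sqrt d)$ and both parts have size $4$. The subfields
$\Ks(x,\sqrt{f_i})$ of $\Ks(D)$ are stable under $\Gal(\Ks/L)$, so they descend
to $L$. We obtain
$$L(D)=L(x,y_1,y_2),\qquad y_i^2=R_i(x),$$
where $R_i\in L[x]$ is a scalar multiple of $f_i$ and $\iota$ negates both
$y_i$. If $L\neq K$ we take $y_2$ to be the conjugate of $y_1$. In all cases
$y=y_1y_2$ lies in $K(C)$ and gives the model $y^2=R_1R_2$ of $C$. For $L=K$
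these are the models of Cases 1 and 2. For $L\neq K$ we get those of Case 3 by
writing $y_1=z_0+z_1\sqrt d$ with $z_0,z_1\in K(D)$.

Let $\pi_i$ be the double cover from $D$ to $F_i:y_i^2=R_i(x)$, with involution
$\sigma_i$. The genera of $F_1$ and $F_2$ add up to $2$. By (A), the map
$\alpha=\pi_1^*+\pi_2^*$ from $\Jac(F_1)\times\Jac(F_2)$ to $\Jac(D)$ satisfies
$$\alpha\alpha^\dagger=(1+\sigma_1)+(1+\sigma_2)=1-\iota,$$
because $1+\sigma_1+\sigma_2+\iota$ factors through $\Jac(\PP^1)=0$. By
Lemma~\ref{lem:criterion}, $\alpha$ is a polarised isomorphism onto
$\Prym(D/C)$ over $L$. If $L\neq K$, conjugation exchanges $\pi_1$ and $\pi_2$,
so $\alpha$ descends to an isomorphism over $K$ from the Weil restriction
$\Re_{L/K}\Jac(F_1)$.

It remains to find the types of $D$ and $\Gamma^-$. In Case 1, one of the $F_i$
has genus $0$, so $D$ is hyperelliptic. In the other cases
$(1,x,x^2,y_1,y_2)\,dx/y$ is a basis $(u,v,w,r,s)$ of regular differentials over
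$L$. So the canonical map is birational and $D$ is not hyperelliptic. Choose
quadratic forms with $\tilde R_i(1,x,x^2)=R_i(x)$. As $D$ is the fibre product
of $F_1$ and $F_2$ over $\PP^1$, its equations are
$$\tilde R_1(u,v,w)=r^2,\qquad \tilde R_2(u,v,w)=s^2,\qquad uw=v^2.$$
Thus $\Gamma^-$ consists of two lines, on which $q^-$ is a multiple of $r^2$ and
of $s^2$ respectively. They are rational if $L=K$ and conjugate otherwise.
\end{proof}

\section{Covers of smooth plane quartics}

In this section and the next, $C$ is not hyperelliptic, so $(u:v:w)$ embeds it
as a smooth plane quartic.

\begin{lemma}\label{lem:models}
There are unique quadratic forms $Q_1,Q_2,Q_3\in K[u,v,w]$ such that
$$q_1=Q_1-r^2,\qquad q_2=Q_2-rs,\qquad q_3=Q_3-s^2$$
vanish on $D$. The form $Q_1$ has rank at least $2$, the equation of $C$ is
$Q_1Q_3=Q_2^2$, and the canonical map identifies $D$ with the scheme
$q_1=q_2=q_3=0$. In particular, $D$ is not hyperelliptic and $\Gamma^-$ is the
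non-singular conic $4\lambda_1\lambda_3=\lambda_2^2$ in
$\Lambda=\{\sum\lambda_iq_i\}$.
\end{lemma}

\begin{proof}
No conic contains $C$, so the quadratic forms in $u,v,w$ map isomorphically to
the $6$-dimensional space $H^0(C,\omega_C^{2})$. This space contains the
invariant sections $r^2,rs,s^2$, which defines the $Q_i$. Since $r$ is not a
linear combination of $u,v,w$, the form $Q_1$ is not a square over $\Kbar$. So
it has rank at least $2$ and is square-free.

The quartic form $Q_1Q_3-Q_2^2$ vanishes on $C$. If it were zero, then $Q_1$
would divide $Q_2$ and $s$ would be a scalar multiple of $r$. Hence it defines
$C$.

The scheme $D':q_1=q_2=q_3=0$ misses the line $u=v=w=0$ and projects to $C$.
Over the part of $C$ where $Q_1\neq0$, it is the unramified double cover
$r^2=Q_1$, $s=Q_2/r$, and similarly where $Q_3\neq0$. These parts cover $C$,
because a common zero of the $Q_i$ would be a singular point. The canonical map
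$D\to D'$ is thus a morphism of unramified double covers of $C$ that commutes
with their involutions, so it is an isomorphism.
\end{proof}

We put
$$\ell_x=r+xs,\qquad M_x=Q_1+2xQ_2+x^2Q_3,\qquad f(x)=-\det M_x.$$
Then $M_x$ is the quadratic form in $u,v,w$ that equals $\ell_x^2$ on $D$. So a
change of the basis $r,s$ acts on the binary sextic $f$ by a linear
substitution, while a change of the basis $u,v,w$ multiplies $f$ by a non-zero
square. Neither affects the isomorphism class of $F:y^2=f(x)$.

\begin{lemma}\label{lem:genus2}
The sextic $f$ is separable, so $F$ is a curve of genus $2$.
\end{lemma}

\begin{proof}
Work over $\Kbar$ and move a given root of $f$ to $x=0$. Then $Q_1$ has rank
$2$, and we may take $Q_1=u^2+v^2$. We find $f'(0)=-2Q_2(0,0,1)$. If this were
zero, then $C$ would be singular at $(0:0:1)$.
\end{proof}

\section{A family of divisors of degree $4$}\label{sec:family}

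In this section we also assume that $D$ has a $K$-rational point $P_0$. As
$\iota$ does not fix $P_0$, neither $(u,v,w)$ nor $(r,s)$ vanishes there, and we
can choose the two bases so that $P_0=(0:0:1:1:0)$. Then $w^2$ has coefficient
$1$ in $M_x$. Completing the square gives
$$M_x=V_x^2-G_x,\qquad V_x=\tfrac12\,\partial M_x/\partial w,\qquad
G_x=au^2+2buv+cv^2,$$
with $a,b,c\in K[x]$. The substitution $(u,v,w)\mapsto(u,v,V_x)$ has determinant
$1$, so
$$f=b^2-ac.$$
Note that $a\neq0$, since $f$ is not a square.

Let $F^\circ\subset F$ be the open set where $x\neq\infty$ and $ay\neq0$. For
$\xi=(x,y)\in F^\circ$ we put $\bar\xi=(x,-y)$ and define the linear forms
$$H_x=V_x-\ell_x,\qquad W_\xi=au+(b+y)v.$$
We have $W_\xi W_{\bar\xi}=aG_x$, and therefore
\begin{equation}\label{eq:split}
q_1+2xq_2+x^2q_3=H_x\,(V_x+\ell_x)-a^{-1}W_\xi W_{\bar\xi}.
\end{equation}
The plane $\Pi_\xi:H_x=W_\xi=0$ passes through $P_0$ and lies on this quadric.
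So $D\cap\Pi_\xi$, which is finite, is the intersection of the two conics
$q_2=0$ and $q_3=0$ in $\Pi_\xi$. It is therefore a divisor $\fD_\xi$ of degree
$4$ on $D$. Since the degree is constant, the subscheme $H_x=W_\xi=0$ of
$F^\circ\times D$ is finite and flat over $F^\circ$, and hence a divisor. Its
closure $Z\subset F\times D$ is defined over $K$, and $Z_*(\xi)=\fD_\xi$ for
$\xi\in F^\circ$.

\begin{lemma}\label{lem:relation}
Let $\kappa_D$ be a canonical divisor. For all but finitely many $P\in D$,
\begin{itemize}
\item[(i)] $Z^*(P)=\xi_1+\xi_2$, where $\xi_i=(x_i,y_i)\in F^\circ$ and
$x_1\neq x_2$;
\item[(ii)] $\fD_{\xi_1}+\fD_{\xi_2}\sim\kappa_D+(P_0-\iota P_0)+(P-\iota P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Write $H_x=h_1+2xh_2+x^2h_3$. By \eqref{eq:split}, the linear form $2h_j$
is the differential of $q_j$ at $P_0$. As $D$ is smooth, the $h_j$ are linearly
independent, and no member of $\Lambda$ is singular at $P_0$. The quadric
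$h_2^2-h_1h_3$ is non-zero and singular at $P_0$, so it does not contain $D$.
Neither do the hyperplanes $h_3=0$ and $H_x=0$, for any $x$. Hence, for all but
finitely many $P$, the polynomial $H_x(P)$ in $x$ has two distinct roots
$x_1,x_2$, and neither is a root of $af$.

We also discard $P_0$, $\iota P_0$ and the images of the finitely many points of
$Z$ outside $F^\circ\times D$. The equation $H_x(P)=0$ defines four reduced
points of $F^\circ$, a pair $\xi,\bar\xi$ over each $x_i$, and $Z^*(P)$ consists
of those at which $W_\xi(P)=0$. For each pair, \eqref{eq:split} gives
$W_\xi(P)W_{\bar\xi}(P)=0$. Exactly one factor vanishes, since otherwise $u=v=0$
at $P$, so that $P$ would be $P_0$ or $\iota P_0$.

\medskip\noindent
(ii): Put $p_0=\pi(P_0)$ and $p=\pi(P)$. The projection of $C$ from $p_0$ has
prime degree $3$, so it is separable, as $C$ is not rational. We may therefore
assume that the line $T$ through $p_0$ and $p$ meets $C$ in four distinct points
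$p_0,p,p',p''$.

The line $W_{\xi_i}=0$ in $\PP^2$ contains $p_0$ and $p$, so it is $T$. By
\eqref{eq:split}, every point of $D$ over $T$ satisfies
$V_{x_i}=\pm\ell_{x_i}$. The involution $\iota$ fixes $V_{x_i}$ and negates
$\ell_{x_i}$, so $\Pi_{\xi_i}$ contains a point of $D$ over each of the four
points. As the degree is $4$,
$$\fD_{\xi_i}=P_0+P+P_i'+P_i'',\qquad \pi(P_i')=p',\quad\pi(P_i'')=p''.$$

The planes $\Pi_{\xi_1}$ and $\Pi_{\xi_2}$ are distinct, because they meet the
line $u=v=w=0$ in the distinct points $r+x_is=0$. If they shared three points of
$D$, those points would be collinear. Their line would lie on every $q_j$ and
hence on $D$, which is absurd. So $P_2'=\iota P_1'$ and $P_2''=\iota P_1''$, and
$$\fD_{\xi_1}+\fD_{\xi_2}=\pi^*(p_0+p+p'+p'')+(P_0-\iota P_0)+(P-\iota P).$$
The first term is canonical, being the pull-back of a line section of $C$.
\end{proof}

\section{The Prym variety over the base field}

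\begin{prop}\label{prop:quartic}
If $C$ is not hyperelliptic, then $\Jac(F)$ and $\Prym(D/C)$ are isomorphic over
$K$ as principally polarised Abelian surfaces.
\end{prop}

\begin{proof}
Suppose first that $D(K)\neq\emptyset$ and let $Z$ be as in
Section~\ref{sec:family}. Every class in $\Jac(D)(\Kbar)$ is represented by a
divisor of degree $0$ that avoids the exceptional points of
Lemma~\ref{lem:relation}. When we sum the relation (ii) over such a divisor, the
terms $\kappa_D+P_0-\iota P_0$ cancel. Hence $Z_*Z^*=1-\iota$. By (A) and
Lemma~\ref{lem:criterion}, $Z_*$ is the required isomorphism.

In general, $D$ has a rational point over its own function field $K'=K(D)$, so
we obtain a polarised isomorphism over $K'$. By (B), it and its inverse are
defined over $K$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
Case&$C$ hyperelliptic&$D$ hyperelliptic&$\Gamma^-$&$\Prym(D/C)$\\
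\hline
1&yes&yes&not defined&$\Jac(F)$\\
2&yes&no&two rational lines&$E_1\times E_2$\\
3&yes&no&two conjugate lines&$\Re_{K(\sqrt d)/K}(E)$\\
4&no&no&non-singular&$\Jac(F)$
\end{tabular}

\medskip
\caption{The four cases}\label{tab:cases}

\begin{tabular}{c|l}
Case&Equations\\
\hline
1&$C:y^2=R_1R_2$, with $R_1,R_2\in K[x]$ of degrees $2$ and $6$\\
 &$D:y_1^2=R_1,\ y_2^2=R_2$\\
 &$F:y_2^2=R_2$\\
\hline
2&$C:y^2=R_1R_2$, with $R_1,R_2\in K[x]$ of degree $4$\\
 &$D:y_1^2=R_1,\ y_2^2=R_2$\\
 &$E_i=\Jac(y_i^2=R_i)$\\
\hline
3&$C:y^2=R_1R_2$, with $R_1,R_2\in K(\sqrt d)[x]$ conjugate of degree $4$\\
 &$D:(z_0+z_1\sqrt d)^2=R_1$, read as two equations over $K$ in $x,z_0,z_1$\\
 &$E=\Jac(y_1^2=R_1)$, over $K(\sqrt d)$\\
\hline
4&$C:Q_1Q_3=Q_2^2$, with quadratic forms $Q_i\in K[u,v,w]$\\
 &$D:Q_1=r^2,\ Q_2=rs,\ Q_3=s^2$\\
 &$F:y^2=-\det(Q_1+2xQ_2+x^2Q_3)$
\end{tabular}

\medskip
\caption{Equations in the four cases}\label{tab:models}
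\end{table}

Proposition~\ref{prop:hyp} settles Cases 1, 2 and 3. Lemmas~\ref{lem:models}
and~\ref{lem:genus2} and Proposition~\ref{prop:quartic} settle Case 4. We have
proved the following.

\begin{theorem}[Bruin]\label{thm:main}
Let $D\to C$ be an unramified double cover of a curve of genus $3$ over a field
$K$ of characteristic different from $2$. If $C$ is hyperelliptic, assume that
it has a map of degree $2$ to $\PP^1$ over $K$. Then the cover falls under
exactly one case of Table~\ref{tab:cases}, and the curves have the equations
listed for that case in Table~\ref{tab:models}. As a principally polarised
Abelian surface over $K$, the variety $\Prym(D/C)$ is isomorphic to the entry in
the last column of Table~\ref{tab:cases}.
\end{theorem}

\begin{remark}
In Case 4 with $D(K)\neq\emptyset$, the proof also gives a formula for the
Abel--Prym map $P\mapsto(1-\iota)[P-P_0]$ as a map to $\Jac(F)$. Up to a
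translation, it sends a general point $P=(u:v:w:r:s)$ to the class of the
divisor $Z^*(P)$ of degree $2$, which is defined on $F$ by
$$H_x(P)=0,\qquad y=-b(x)-a(x)\,u/v.$$
\end{remark}

\end{document}
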